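# Morse–Novikov numbers beyond the free genus and tunnel number bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudolph proved that the Morse–Novikov number of a knot is at most four times its free genus. Pajitnov strengthened this to twice the tunnel number. We prove a bound that implies both and is attained for every knot: from the number of relators in a handle presentation one may subtract the tropical rank of its Fox matrix. We deduce the sharp bound $\mathcal{MN}(L)\le 2\log_2 a$ for non-split homogeneous links, including alternating and positive ones, where $\pm a$ is the leading coefficient of the Alexander polynomial. We also show that Rudolph's inequality is strict whenever the free genus exceeds the genus. When the two are equal, we bound $\mathcal{MN}$ linearly in the rank of the top knot Floer group.

## 1. Introduction

Let $L\subset S^3$ be an oriented link with exterior $X$, and let $\xi\in H^1(X;\mathbb Z)$ be linking number with $L$. The *Morse–Novikov number* $\mathcal{MN}(L)$ is the least number of critical points of a Morse map $S^3\setminus L\to S^1$ that represents $\xi$ and is an angular coordinate near $L$. Write $\tau$ for tunnel number, $g$ for genus and $g_f$ for free genus. For a knot $K$, put
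$$r(K)=\operatorname{rank}\widehat{HFK}(K,g(K)).$$

### Previous results

Rudolph [R] showed that $\mathcal{MN}(K)\le 4g_f(K)$; a corrected proof is in [HR]. Pajitnov [P] proved $\mathcal{MN}(L)\le 2\tau(L)$. Arcs cutting a free Seifert surface into a disc form a tunnel system, so
$$\mathcal{MN}(K)\le 2\tau(K)\le 4g_f(K). \tag{1}$$
To my knowledge, Pajitnov's is the strongest previous improvement of Rudolph's bound. It has been extended to other cohomology classes in [BM1, CEP].

The constants in (1) cannot be lowered. There are free genus one knots with $\mathcal{MN}=4$ [MNR], and $\mathcal{MN}$ is additive under connected sum [B], so equality occurs in every genus. An improvement must therefore use more than $g_f$ or $\tau$.

Bounds independent of genus were known in some extreme cases. A non-split homogeneous link with monic Alexander polynomial is fibered (Murasugi for alternating links, Cromwell [C] in general). A knot with $r=1$ is fibered (Ghiggini in genus one, Ni [N] in general). Knots with $r=2$ are studied in [BM2], where both $\mathcal{MN}=2$ and $\mathcal{MN}=4$ occur.

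### New results

A *handle presentation* $\mathcal P$ of $X$ is a handle decomposition with one 0-handle, $m+1$ one-handles and $m=m(\mathcal P)$ two-handles, in which the attaching circles of the 2-handles are transverse to the belt circles of the 1-handles. The least possible $m$ is $\tau(L)$. Reading off intersection points, without cancelling letters, gives a presentation
$$\langle x_0,\dots,x_m\mid \omega_1,\dots,\omega_m\rangle .$$

Form a bipartite multigraph whose vertices are the generators and the relators. Each occurrence of $x_j^{\pm1}$ in $\omega_i$ gives an edge $e$ joining $\omega_i$ to $x_j$, of weight
$$w(e)=\xi(P)\ \text{ if }\omega_i=Px_jQ,\qquad w(e)=\xi(Px_j^{-1})\ \text{ if }\omega_i=Px_j^{-1}Q.$$
Thus $e$ contributes $\pm t^{w(e)}$ to the Fox derivative $\partial\omega_i/\partial x_j$.

A *matching* is a set of edges with pairwise distinct endpoints. Call it *dominant* if its total weight strictly exceeds that of every other matching with the same set of endpoints. Let $\rho(\mathcal P)\ge0$ be the largest size of a dominant matching. This is a version of the tropical rank of [DSS] that takes repeated terms into account.

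**Theorem A.** *For every oriented link $L$ and every handle presentation $\mathcal P$ of its exterior,*
$$\mathcal{MN}(L)\le 2\bigl(m(\mathcal P)-\rho(\mathcal P)\bigr).$$
*For every knot, some $\mathcal P$ gives equality.*

Discarding $\rho$ recovers Pajitnov's bound, and hence Rudolph's. The gain is unbounded. In §3 we show that the pretzel knot $P(3,\dots,3)$ with an odd number $n\ge3$ of columns has
$$2\tau=4g_f=2n-2,$$
whereas Theorem A gives its exact value $\mathcal{MN}=2$.

Let $a(L)$ be the absolute value of the leading coefficient of the one-variable Alexander polynomial.

**Theorem B.** *If $L$ is a non-split homogeneous link, for example an alternating or positive one, then*
$$\mathcal{MN}(L)\le 2\lfloor\log_2 a(L)\rfloor .$$
*For every $n$, equality holds for some alternating knot with $a=2^n$.*

The case $a=1$ is the Murasugi–Cromwell fibering theorem. The last theorem sharpens the free genus bound in terms of knot invariants alone.

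**Theorem C.** *Let $K$ be any knot, and write $r=r(K)$.*

1. *If $g(K)<g_f(K)$, then $\tau(K)\le 2g_f(K)-1$, and so $\mathcal{MN}(K)\le 4g_f(K)-2$.*
2. *If $g(K)=g_f(K)$, then $\mathcal{MN}(K)\le\max\{2r-2,\ 4r-8\}$.*

*In particular, a nontrivial knot with $\mathcal{MN}=4g_f$ has $g=g_f$ and $r\ge g+2$.*

The hypothesis in part 2 cannot be dropped, because of the knots in [BM2] with $r=2$ and $\mathcal{MN}=4$. I do not claim that part 1 is sharp, or that part 2 is sharp for $r\ge3$.

We use the following standard facts ([PRW], [HR, §2]). The number $\mathcal{MN}(L)$ is even, and a Morse map realizing it has no local extrema. For a knot, such a map has connected regular level surfaces and equally many critical points of indices 1 and 2. It can be chosen with one critical value for each index that occurs.

## 2. Proof of Theorem A

Following Pajitnov [P], we add a large real-valued Morse function to a circle-valued map. The new step is to choose the circle-valued map so that all the pairs of handles in a dominant matching cancel simultaneously. The case $m=\rho=1$ is related to Brown's fibering criterion for one-relator groups [Br].

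Let $\{e_1,\dots,e_k\}$ be a dominant matching. Renumber so that $e_i$ joins $\omega_i$ to $x_i$.

**Lemma 1.** *There are real numbers $u_0,\dots,u_m$ such that, whenever $1\le i\le k$ and $e\ne e_i$ joins $\omega_i$ to $x_j$,*
$$w(e)+u_j<w(e_i)+u_i. \tag{2}$$

*Proof.* Form a directed multigraph on $\{1,\dots,k\}$. Each such $e$ with $1\le j\le k$ gives an arc $i\to j$ of length
$$w(e)-w(e_i)+\frac1{k+1}.$$
Exchanging edges along a simple directed cycle, possibly a loop, produces another matching with the same endpoints. By dominance and integrality, its weight is smaller by at least 1. The cycle has at most $k$ arcs, so its length is negative.

For $1\le i\le k$, let $u_i$ be the greatest length of a directed walk starting at $i$, allowing the empty walk. This is finite because all cycles have negative length. Prefixing an arc to a walk gives
$$u_i\ge w(e)-w(e_i)+\frac1{k+1}+u_j,$$
which proves (2) for $1\le j\le k$. Choose the remaining $u_j$ sufficiently negative. ∎

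We use Morse's cancellation theorem in the following local form [L]. Here $W(q)$ denotes the descending manifold of a critical point $q$.

> Let $f$ be a real Morse function with a descending pseudo-gradient. Suppose that $W(q)$ meets the ascending manifold of $p$ transversely in exactly one orbit, and that every other orbit leaving $q$ crosses the level $f(p)-\varepsilon$, where $\varepsilon>0$. Let $Z$ be the closure of $W(q)\cap\{f\ge f(p)-\varepsilon\}$, assumed compact. Then $p$ and $q$ can be removed, without creating critical points, by changing $f$ in an arbitrarily small neighbourhood of $Z$.

### The inequality

Choose a Morse function $\mu:X\to[0,3]$ and a descending gradient-like field $v$ realizing $\mathcal P$, with $\partial X=\mu^{-1}(3)$ a regular level. The critical points are a minimum $o$, index 1 points $p_j$, and index 2 points $q_i$. We give them the values $0$, $1$ and $2$ respectively.

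Lift $\mu$ and $v$ to the infinite cyclic cover $\widetilde X$ determined by $\xi$, with deck transformation $T$. The weights record which lifts of the 1-handles a lifted attaching circle crosses. Thus there are lifts $\tilde p_j,\tilde q_i$ with the following property. The orbits from $\tilde q_i$ to index 1 points correspond bijectively to the edges at $\omega_i$, and an edge $e$ joining $\omega_i$ to $x_j$ gives an orbit ending at $T^{w(e)}\tilde p_j$.

The closure of $W(\tilde q_i)$ is compact. It consists of $W(\tilde q_i)$, the descending arcs of these finitely many index 1 points, and finitely many lifts of $o$.

Choose a smooth $\theta:\widetilde X\to\mathbb R$ such that:

- $\theta\circ T=\theta+1$;
- $\theta$ is constant near each critical point of $\mu$, and $\theta(\tilde p_j)=u_j$;
- near the boundary, $\theta$ lifts the meridional angle $\vartheta\in\mathbb R/\mathbb Z$ for the Seifert framing.

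For large $C$, the function $f=\theta+C\mu$ has the same critical points as $\mu$, and $v$ is a pseudo-gradient for it. Indeed, $v\cdot\theta$ is bounded and vanishes near the critical points, while $v\cdot\mu$ is negative and bounded away from zero elsewhere.

For $1\le i\le k$, put $p_i'=T^{w(e_i)}\tilde p_i$. The orbit corresponding to an edge $e$ from $\omega_i$ to $x_j$ ends at height $C+w(e)+u_j$. By (2), exactly one orbit joins $\tilde q_i$ to $p_i'$, and every other orbit from $\tilde q_i$ to an index 1 point ends strictly below $f(p_i')$. For large $C$, the finitely many minima in $\overline{W(\tilde q_i)}$ also lie strictly below $f(p_i')$. So for small $\varepsilon$ the cancellation theorem applies to $(\tilde q_i,p_i')$, and its compact set satisfies
$$Z_i\subset W(\tilde q_i)\cup W(p_i').$$

Distinct critical points have disjoint descending manifolds, and the $e_i$ have distinct endpoints. Hence all the sets $T^nZ_i$ are pairwise disjoint. They form a locally finite family in the interior of $\widetilde X$, so the $Z_i$ have neighbourhoods all of whose translates are pairwise disjoint. Perform the $k$ cancellations in these neighbourhoods and repeat them equivariantly.

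The resulting function descends to a Morse map $X\to\mathbb R/\mathbb Z$ in the class $\xi$. We may assume that near $\partial X$ the function $\mu$ depends only on the radial coordinate $s$ about $L$. There the map has the form $\vartheta+c(s)$. Extend $c$ so that it vanishes near $s=0$. This extends the map to $S^3\setminus L$ with no new critical points.

The extended map has $2(m-k)+2$ critical points, one of which is a local minimum. It therefore does not realize $\mathcal{MN}(L)$. Since $\mathcal{MN}(L)$ is even, $\mathcal{MN}(L)\le2(m-k)$.

### Equality for knots

Write $\mathcal{MN}(K)=2h$. Cut $X$ along a suitable regular level $R$ of a minimal Morse map. The result is obtained from $R\times I$ by attaching $h$ one-handles and then $h$ two-handles to $R\times\{1\}$.

Decompose the connected surface $R$ into one disc and $b=b_1(R)$ bands. Then $R\times I$ consists of one 0-handle and 1-handles $y_1,\dots,y_b$. To recover $X$, attach a second thickened copy of $R$ along its two faces. This adds one 1-handle $z$ and $b$ two-handles. By general position, their attaching regions can be moved off the earlier 2-handles. We obtain a handle presentation with $m=h+b$.

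We have $\xi(z)=1$, and $\xi$ vanishes on the other generators. The last $b$ relators have the form $zy_jz^{-1}Q_j$, where $Q_j$ does not involve $z$. The displayed letter $y_j$ has weight 1, and all letters of $Q_j$ have weight 0. The $b$ displayed letters $y_j$ thus form a dominant matching. Hence $m-\rho\le h$, and the inequality already proved forces equality. ∎

## 3. Kauffman states and Theorem B

The next lemma is the familiar halving argument for forcing numbers of perfect matchings.

**Lemma 2.** *Suppose the subgraph induced by $k$ relators and $k$ generators has exactly $\nu\ge1$ perfect matchings of maximum weight. Then it contains a dominant matching with at least $k-\lfloor\log_2\nu\rfloor$ edges.*

*Proof.* If $\nu=1$, the maximum weight matching is dominant. Otherwise, two maximum weight matchings use different edges at some relator. One of these edges belongs to exactly $\nu'$ maximum weight matchings, where $1\le\nu'\le\nu/2$. Delete its two endpoints. The remaining graph has exactly $\nu'$ perfect matchings of maximum weight, and induction applies. ∎

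Let $D$ be a connected diagram of $L$ with $c\ge1$ crossings. Let $\Omega_0$ be the unbounded region, and let $\Omega_1$ be a region sharing an edge with it. A *state* marks one corner at each crossing so that each region other than $\Omega_0,\Omega_1$ receives exactly one marker.

Draw a crossing with both strands pointing upwards, and call its corners N, S, E, W. At a crossing of sign $\epsilon$, give N the value $\epsilon/2$, give S the value $-\epsilon/2$, and give E and W the value 0. Let $A(x)$ be the sum of the values of the corners marked by a state $x$.

We use three results of Kauffman [K]:

- States exist.
- If every crossing is smoothed so that its marked corner is joined to the opposite corner, the result is a single closed curve.
- The symmetrized Alexander polynomial is
$$\Delta_L(t)=\pm\sum_x(-1)^{\#\{\text{S markers of }x\}}\,t^{A(x)}. \tag{3}$$

Let $\nu(D)$ be the number of states that maximize $A$.

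**Proposition 3.** *For every connected diagram $D$ of an oriented link $L$,*
$$\mathcal{MN}(L)\le2\lfloor\log_2\nu(D)\rfloor.$$

*Proof.* We use the handle decomposition underlying the Dehn presentation. The exterior of the projection graph consists of an upper ball, a lower ball, and a 1-handle through each of the $c+2$ regions. Attaching a 2-handle between the strands at each crossing gives $X$. Merging the two balls through $\Omega_0$ gives a handle presentation with $m=c$.

The generator $x_\Omega$ passes down through $\Omega$ and up through $\Omega_0$, with $x_{\Omega_0}=1$. We have $\xi(x_\Omega)=-\operatorname{ind}\Omega$, where $\operatorname{ind}\Omega$ is the winding number of $D$ about $\Omega$.

List the corners of a crossing cyclically as $\alpha,\beta,\gamma,\delta$, with $\alpha,\delta$ to the left of the overstrand. Its relator is $x_\alpha x_\beta^{-1}x_\gamma x_\delta^{-1}$, and the letters have weights $0,-1,-1,0$.

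The left corners are N and W at a positive crossing, and S and W at a negative crossing. If N and S have winding number $n$, then W has winding number $n+1$ and E has $n-1$. In all cases,
$$w(\text{corner})=\text{value}(\text{corner})+\tfrac12\operatorname{ind}(\text{corner})-\tfrac12(n+1).$$

States are exactly the perfect matchings of the graph obtained by deleting $x_{\Omega_1}$. Each state uses every crossing and every permitted region once. So its weight is $A(x)$ plus a constant independent of $x$. Lemma 2 and Theorem A now give the result. ∎

### Proof of Theorem B

The Seifert graph of a diagram has a vertex for each Seifert circle and an edge for each crossing. A diagram is *homogeneous* if the crossings within each block of this graph have the same sign.

Let $D$ be a homogeneous diagram of $L$. It is connected because $L$ is non-split, and we may assume it has a crossing. Suppose it has $s$ Seifert circles, and put $b=c-s+1$. By Cromwell [C], the top degree of $\Delta_L$ is $b/2$. We show that $\nu(D)=a(L)$, by an argument in the style of Kauffman's treatment of alternative links.

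An N or S marker prescribes the oriented smoothing. The single curve associated with a state is therefore obtained from the Seifert circles by band moves at the crossings marked E or W. Those crossings must form a connected spanning subgraph of the Seifert graph, so there are at least $s-1$ of them.

Consequently $A(x)\le b/2$. Equality holds exactly when both of the following hold:

- the crossings marked E or W form a spanning tree;
- every other crossing is marked N if positive and S if negative.

A spanning tree omits exactly $b_1(B)$ edges from each block $B$. Thus every state with $A(x)=b/2$ has exactly $\sum_{B\text{ negative}}b_1(B)$ markers of type S. All these states have the same sign in (3), so their number is $a(L)>0$. Hence $\nu(D)=a(L)$, and Proposition 3 gives the bound.

The knot $5_2$ has $a=2$ and is not fibered, so $\mathcal{MN}(5_2)=2$. The connected sum of $n$ copies is alternating, has $a=2^n$, and has $\mathcal{MN}=2n$ by [B]. ∎

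### An unbounded gap

**Proposition 4.** *Let $K_n=P(3,\dots,3)$ have an odd number $n\ge3$ of columns. Then $\tau(K_n)=2g_f(K_n)=n-1$ and $\mathcal{MN}(K_n)=2$.*

*Proof.* The Seifert graph of the standard diagram consists of $n$ paths of length three joining a top vertex to a bottom vertex. Seifert's algorithm gives a free surface of genus $(n-1)/2$, so $\tau\le2g_f\le n-1$.

The knot has a Goeritz matrix of size $n-1$ with all entries divisible by 3. So the first homology of its double branched cover has dimension $n-1$ over $\mathbb F_3$. It follows that the Fox matrix of any presentation, evaluated at $t=-1$ over $\mathbb F_3$, has cokernel of dimension $n$. Every presentation therefore has at least $n$ generators, and $\tau\ge n-1$.

After mirroring if necessary, all crossings are positive. Let $f_0,\dots,f_{n-1}$ be the regions between the columns, with column $i$ between $f_{i-1}$ and $f_i$, indices modulo $n$. All N and S corners lie in these regions, and they alternate down each side of a column. Choose the numbering so that the middle crossing of column $i$ has its N corner in $f_{i-1}$. The other two crossings of that column have their N corners in $f_i$. Take $\Omega_0=f_0$, and let $\Omega_1$ be the top Seifert disc.

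By the proof of Theorem B, a state maximizing $A$ places an N marker in each of $f_1,\dots,f_{n-1}$, using at most one crossing from each column. Conversely, each such choice extends uniquely to a state: every edge of the complementary spanning tree marks its endpoint farther from the top vertex.

Suppose $f_1$ is marked by the middle crossing of column 2. Then $f_2$ must be marked by the middle crossing of column 3, and so on. Exactly one maximizing state therefore contains this first marker. Its other $c-1$ markers form a dominant matching, and Theorem A gives $\mathcal{MN}(K_n)\le2$.

Counting maximizing states according to the unused column gives $a(K_n)=\sum_{j=1}^n2^{j-1}>1$. So $K_n$ is not fibered, and $\mathcal{MN}(K_n)=2$. ∎

## 4. Free Seifert surfaces and Theorem C

We use sutured manifolds $(M,\gamma)$ with boundary surfaces $R_\pm$, following the conventions of [J2]. Such a manifold is *taut* if it is irreducible and $R_+\cup R_-$ is incompressible and Thurston norm minimizing in $H_2(M,\gamma)$. A Seifert surface for a knot has minimal genus if and only if its complementary sutured manifold is taut [Ga].

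Cutting a handlebody along a two-sided incompressible surface gives a union of handlebodies, since the pieces are irreducible and have free fundamental groups.

### Proof of part 1

Let $F$ be a free Seifert surface of genus $g_f(K)>g(K)$. Its complementary sutured manifold $(V,\gamma)$ is a handlebody and is not taut.

It follows that $V$ contains a surface $S$, bounded by the core of $\gamma$, with $g(S)<g(F)$ (compare [ST]). If $R_+$ or $R_-$ is compressible, compress it. Otherwise, take a representative of $[R_+]$ of smaller norm, cap off its inessential boundary circles, and join adjacent oppositely oriented boundary circles by annuli. In either case, discard closed components.

Choose such an $S$ of least genus. It is incompressible in $V$, so it cuts $V$ into two handlebodies. Therefore $F\cup S$ is a Heegaard surface of $S^3$ containing $K$, of genus
$$n=g(F)+g(S)\le2g_f(K)-1.$$

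A knot on a genus $n$ Heegaard surface has tunnel number at most $n$ (cf. [Mo]). To see this, push complementary arcs of $K$ into the two handlebodies, so that each arc is boundary parallel. Drilling out the first arc leaves a handlebody of genus $n+1$. We obtain $X$ from it by attaching $n$ two-handles, given by meridian discs of the second handlebody that avoid its arc and the disc of parallelism.

Thus $\tau(K)\le2g_f(K)-1$, and (1) completes the proof. ∎

### Proof of part 2

For a balanced sutured manifold $M$, let $h(M)$ be the least number of 1-handles needed to build $M$ from $R_-\times I$ using only 1-handles and 2-handles. This is Goda's handle number [Go]. Balance implies that the numbers of 1-handles and 2-handles agree. If $V$ is complementary to a Seifert surface for $K$, regluing $R_+$ to $R_-$ gives
$$\mathcal{MN}(K)\le2h(V). \tag{4}$$

A *product annulus* has one boundary circle in each of $R_\pm$. The manifold is *reduced* if every incompressible product annulus is parallel to a suture. A *horizontal surface* is an incompressible surface $S$ without closed components such that $\partial S\subset\gamma$ is isotopic to $\partial R_+$, $[S]=[R_+]$ in $H_2(M,\gamma)$, and $\chi(S)=\chi(R_+)$. The manifold is *horizontally prime* if every horizontal surface is parallel to $R_+$ or $R_-$.

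If $M'$ is obtained by decomposing $M$ along a product annulus or a horizontal surface, then
$$h(M)\le h(M'). \tag{5}$$
For an annulus, take a Morse function on $M'$ that is the height function near the sutures, and glue the two new sutures preserving height. For a horizontal surface, stack the handle decompositions of the lower and upper parts. The behaviour of handle number under product decompositions is studied in [BM2].

Write $r(M)=\operatorname{rank}SFH(M,\gamma)$, which is multiplicative under disjoint union. We use the following results of Juhász. In them, $M$ is taut and balanced, with $H_2(M)=0$.

- **(F1)** We have $r(M)\ge1$, with equality exactly when $M$ is a product. If $M$ is complementary to a minimal genus Seifert surface for $K$, then $r(M)=r(K)$ ([J1], [J2]; see also [N]).
- **(F2)** Decomposing $M$ along a horizontal surface or an incompressible product annulus gives a taut balanced $M'$ with $r(M')\le r(M)$ ([J1, Theorem 1.3 and §8], [J2, Proposition 5.4]).
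- **(F3)** Decomposing $M$ along some family of disjoint incompressible product annuli gives a reduced sutured manifold [J2, §2].
- **(F4)** If $M$ is connected, reduced, horizontally prime and not a product, then $r(M)\ge b_1(M)+1$ [J2, Theorem 3].

Put $\psi(r)=\max\{r-1,\,2r-4\}$. This function is increasing, and for positive integers $a,b$,
$$\psi(a)+\psi(b)\le\psi(ab). \tag{6}$$
This is clear if $a=1$ or $b=1$. Otherwise the left side is at most $2(a+b)-6\le2ab-6$.

**Lemma 5.** *Let $G$ be a connected taut balanced sutured handlebody that is reduced, horizontally prime and not a product. Then $h(G)\le\psi(r(G))$.*

*Proof.* Let $n$ be the genus of $G$, and let $k$ be the number of components of $R_-$. By (F4), $n\le r(G)-1$.

We first claim that
$$h(G)\le n+k-1. \tag{7}$$
Enlarge $G$ by an external collar $R_-\times[0,2]$, attached along $R_-\times\{2\}$. Start with $R_-\times[0,1]$. Add $G$ as one 0-handle and $n$ one-handles. Then add $R_-\times[1,2]$ as $k$ one-handles and $b_1(R_-)$ two-handles. One of these $k$ one-handles cancels the 0-handle, proving (7).

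Neither $R_+$ nor $R_-$ has a disc component, since tautness would then make $G$ a product ball. There are three cases.

*Case 1: $k=1$.* By (7), $h(G)\le n\le r(G)-1$.

*Case 2: $R_-$ has no annulus component.* Then $k\le-\chi(R_-)=n-1$. By (7), $h(G)\le2n-2\le2r(G)-4$.

*Case 3: $k\ge2$ and $R_-$ has an annulus component $A$.* Let $\gamma_1,\gamma_2$ be the suture annuli adjacent to $A$, and put
$$B=R_-\setminus A,\qquad \Sigma=R_+\cup\gamma_1\cup A\cup\gamma_2 .$$
Since $\partial G$ is connected and $B\ne\varnothing$, the surface $\Sigma$ has no closed component.

Push $\Sigma$ into $G$ to obtain $\Sigma'$, and push $A$ in by a smaller amount to obtain $A'$, keeping all boundary circles in $\gamma$. The surface $S=\Sigma'\sqcup A'$ meets each suture annulus in one circle and separates $R_-$ from $R_+$. Oriented accordingly, it satisfies $[S]=[R_+]$. Also $\chi(S)=\chi(R_+)$, and $S$ has no closed or disc components.

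The surface $S$ is incompressible. Indeed, a compression would either lower its norm or produce a disc bounded by a suture, and both contradict tautness. So $S$ is horizontal, and is parallel to $R_+$ or $R_-$.

If $S$ were parallel to $R_+$, then $R_+$ would have an annulus component joining $\gamma_1$ to $\gamma_2$. This would give a closed component of $\Sigma$. Hence $S$ is parallel to $R_-$, and the region between $B$ and $\Sigma'$ is a product. That region is $G$ with a collar of $\Sigma$ removed. We may therefore identify $G$ with $B\times[0,1]$, with $B$ at the bottom and $A$ an annulus in the top.

Adding an external collar on $A$ identifies the pair $(G,R_-)$ with
$$\bigl(B\times[0,1]\ \cup\ A\times[1,3],\quad B\times\{0\}\ \cup\ A\times\{3\}\bigr).$$
This is built from the collars $B\times[0,1]$ and $A\times[2,3]$ by attaching $A\times[1,2]$, which consists of one 1-handle and one 2-handle. Thus $h(G)\le1\le\psi(r(G))$, since $r(G)\ge2$ by (F1). ∎

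**Proposition 6.** *If $M$ is a taut balanced sutured manifold whose components are handlebodies, then $h(M)\le\psi(r(M))$.*

*Proof.* We induct on $r(M)$. If $r(M)=1$, then $M$ is a product and $h(M)=0$.

In general, use (F3) to pass to a reduced manifold. Its components are still handlebodies. By (F2) and (5), this does not increase $r$ and does not decrease $h$. Discard the product components, which affect neither quantity. If nothing remains, then $h(M)=0$.

If at least two components remain, each has rank at least 2 by (F1), and hence rank less than $r(M)$. The inductive hypothesis and (6) give the result.

Suppose one component $G$ remains. If $G$ is horizontally prime, apply Lemma 5. Otherwise a horizontal surface cuts $G$ into two taut non-product parts $G_1,G_2$, each a union of handlebodies. By (F1) and (F2), $r(G_i)\ge2$ and $r(G_1)r(G_2)\le r(M)$. The inductive hypothesis, (5) and (6) give
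$$h(M)\le h(G_1)+h(G_2)\le\psi(r(G_1))+\psi(r(G_2))\le\psi(r(M)).\qquad∎$$

Now suppose $g(K)=g_f(K)$. The sutured manifold $V$ complementary to a free minimal genus Seifert surface is a taut handlebody with $r(V)=r(K)$. By (4) and Proposition 6,
$$\mathcal{MN}(K)\le2\psi(r)=\max\{2r-2,\ 4r-8\}.$$
This proves part 2.

Finally, suppose $\mathcal{MN}(K)=4g_f(K)>0$. Part 1 gives $g=g_f$. Part 2 then gives $r\ge2g+1$ or $r\ge g+2$, and since $g\ge1$, we have $r\ge g+2$ in either case. ∎
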